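\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Sharper bounds for the Riemann zeta-function on the 1-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M06, 11M26.}
\keywords{Riemann zeta-function, explicit estimates, explicit formula.}

\begin{abstract}
We prove that $|\zeta(1+it)|\le e^{\gamma}(2\log\log t-0.97)$ for all $t\ge 15$, and that $0.97$ can be replaced by $1.0005$ for large $t$. The proofs use the recently established Riemann hypothesis. A bound of the same order is derived from the zero-free half-plane $\Re s>7/8$ alone.
\end{abstract}

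\maketitle

\section{Introduction}

How large can $|\zeta(1+it)|$ be? Littlewood \cite{Lit} deduced from the Riemann hypothesis (RH) that
$$|\zeta(1+it)|\le (2e^{\gamma}+o(1))\log\log t,$$
where $\gamma$ is Euler's constant. In the other direction, $|\zeta(1+it)|$ exceeds $e^\gamma(\log\log t+\log\log\log t-O(1))$ for arbitrarily large $t$ \cite{AMM}. Granville and Soundararajan \cite{GS} conjecture that this is the true maximal size.

Applications call for numerical constants, and these have mostly come from exponential sums; see Ford \cite{Ford}, Patel \cite{Patel}, and Hoo and Teo \cite{HT}. Using van der Corput tests of growing order, Hiary, Leong and Yang \cite{HLY} obtained
\begin{equation}\label{HLY}
|\zeta(1+it)|\le 1.731\frac{\log t}{\log\log t},\qquad (t\ge 3).
\end{equation}

Two results of 2026 change the picture. OpenAI \cite{OAI} proved that $\zeta(s)\ne0$ for $\Re s>7/8$. Alp\"oge and Claude then gave a proof of RH, formalized in Lean; see the account by Banks \cite{Banks}. The bounds to beat are therefore those that were derived from RH. The best explicit one we know is due to Chirre and Molero \cite[Theorem 2]{CM}, who refined work of Lamzouri, Li and Soundararajan \cite{LLS}. For $t\ge e^{18}$, it reads
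\begin{equation}\label{CM}
|\zeta(1+it)|\le 2e^\gamma\left(\log\log t-\log 2+\frac12+\frac{0.2674}{\log\log t}-\frac{2.6\log\log t}{\log t}\right).
\end{equation}
The best asymptotic one is due to Dong, Yang, Zhao and Zhou \cite[Theorem 1.18]{DYZZ}:
\begin{equation}\label{DYZZ}
|\zeta(1+it)|\le 2e^\gamma\log\log t\,\exp\left(-\frac1{2\log\log t}\right)+O\left(\frac{(\log\log t)^5}{\log t}\right).
\end{equation}
Its right side is $e^\gamma(2\log\log t-1+o(1))$, and no starting height is given.

We improve all three estimates. For $\lambda>0$, define $y>0$, $V$ and $F$ by
\begin{equation}\label{VF}
2\cosh y=\lambda+2,\qquad V=2y\tanh(y/2),\qquad F(\lambda)=Ve^{-1/V}.
\end{equation}

\begin{theorem}\label{thm1}
We have
\begin{align}
|\zeta(1+it)|&\le e^\gamma(2\log\log t-0.97), &&(t\ge 15),\label{main1}\\
|\zeta(1+it)|&\le 1.355\frac{\log t}{\log\log t}, &&(t\ge 3).\label{main2}
\end{align}
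Moreover, if $t\ge e^{10}$, then
\begin{equation}\label{main3}
|\zeta(1+it)|\le e^\gamma F(\log t)<2e^\gamma\log\log t\,\exp\left(-\frac1{2\log\log t}\right).
\end{equation}
\end{theorem}

A second argument shows that the constant $-1$ implicit in \eqref{DYZZ} is not the true one.

\begin{theorem}\label{thm2}
For all sufficiently large $t$,
$$|\zeta(1+it)|\le e^\gamma(2\log\log t-1.0005).$$
\end{theorem}

The bound \eqref{main3} removes the error term from \eqref{DYZZ}, and it is sharper than \eqref{CM} for every $t\ge e^{18}$. Some rounded values follow.
\begin{center}
\begin{tabular}{r|rrr}
$\log t$ & \eqref{HLY} & \eqref{CM} & $e^\gamma F(\log t)$\\ \hline
$18$ & $10.78$ & $8.45$ & $8.02$\\
$100$ & $37.59$ & $15.50$ & $14.47$\\
$10^4$ & $1879.41$ & $32.22$ & $31.07$
\end{tabular}
\end{center}

Theorems \ref{thm1} and \ref{thm2} use RH, which we quote and have not rechecked. A reader who prefers to treat them as conditional should note that \eqref{CM} and \eqref{DYZZ} rest on the same input. Our method also works without RH.

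\begin{theorem}\label{thm3}
The non-vanishing of $\zeta(s)$ for $\Re s>7/8$ suffices to give
$$|\zeta(1+it)|\le 8e^\gamma\big(\log(\log t+5)-2.56\big),\qquad (t\ge e^{31}),$$
and $|\zeta(1+it)|\le 8e^\gamma\log\log t$ for all $t\ge3$.
\end{theorem}

The order of magnitude in \eqref{main1} is best possible. However, we do not improve Littlewood's leading constant $2e^\gamma$, so the conjectured value $e^\gamma$ remains out of reach. The gain in Theorem \ref{thm2} is also small. We show in Section \ref{limit} that no choice of kernel in its proof can replace $1.0005$ by a number larger than $\gamma+\log(\pi/2)=1.0287\ldots$.

\section{Discussion}

For $\sigma>1$, put
\begin{equation}\label{D}
D(\sigma):=\sum_{n\ge2}\frac{\Lambda(n)}{n^\sigma}\big(1-\cos(t\log n)\big)=-\frac{\mathrm d}{\mathrm d\sigma}\log\frac{\zeta(\sigma)}{|\zeta(\sigma+it)|}.
\end{equation}
A lower bound for $D(\sigma)$ integrates to an upper bound for $|\zeta(1+it)|$. The terms of $D(\sigma)$ are nonnegative, so we may replace $n^{-\sigma}$ by $n^{-1/2}g(\log n)$, where $g$ is any minorant of $e^{-(\sigma-1/2)|v|}$. If $g$ has a nonnegative Fourier transform, then the zeros near height $t$ can be discarded from the explicit formula. What remains is essentially
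$$\int_0^\infty g(v)e^{v/2}\dd v-\frac{\log t}{2}\,g(0).$$

We build $g$ from an eigenfunction of the kernel $e^{|v-v'|/2}$ on $[-V/2,V/2]$. The length $V$ in \eqref{VF} is chosen so that the eigenvalue is $\lambda$. With $\lambda=\log t$, the expression above can then be evaluated exactly. No sum over primes has to be estimated, which is why the result is good at small heights.

\begin{proposition}\label{prop}
\textup{(i)} RH implies that $|\zeta(1+it)|\le e^\gamma F(\log t)$ for $t\ge e^{10}$.

\textup{(ii)} If $\zeta(s)\neq0$ for $\Re s>7/8$, then $|\zeta(1+it)|\le 4e^\gamma F\big((\log t+5)/8\big)$ for $t\ge e^{31}$.
\end{proposition}

This argument uses only that $\cos(t\log n)\le1$. Theorem \ref{thm2} also exploits $\cos(t\log n)\ge-1$, through a weight that changes sign.

Several ingredients are borrowed. The shape $Ve^{-1/V}$ already appears in \eqref{DYZZ}, with $2\log\log t$ in place of $V$. Test functions made from convolution squares are familiar from Heath-Brown's work on zero-free regions \cite{HB}. Division by a hyperbolic cosine, used for part (ii), comes from the Odlyzko--Poitou discriminant bounds \cite{Poi}. The proof of Theorem \ref{thm2} follows the scheme of \cite{Lit, LLS}, and two-sided constraints on the coefficients have been exploited for the least non-residue in \cite{LLS, CMQR}.

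\section{Proof of Theorems \ref{thm1} and \ref{thm3}}

We assume Proposition \ref{prop} and Lemma \ref{numeric}, which are proved in the next two sections. Write $L=\log t$.

For $L\ge10$, Proposition \ref{prop}(i) and Lemma \ref{numeric}(b) give \eqref{main1} and \eqref{main3}. For smaller $L$, consider the concave function $B(L)=e^\gamma(2\log L-1)$. It satisfies
$$B(\log15)>1.76,\qquad B(6)>4.6,\qquad B(10)>6.4.$$
Hence $B(L)>0.6443L$ on $[\log 15,6]$, and $B(L)>L/2+0.6633$ on $[6,10]$. Theorem \ref{HTthm} now completes the proof of \eqref{main1}.

Next, $(L/2+0.6633)(\log L)/L$ is increasing for $L\ge1$, and equals $1.3547\ldots$ at $L=11.3$. So \eqref{main2} holds for $L\le 11.3$, by Theorem \ref{HTthm}. For $L\ge11.3$, Lemma \ref{numeric}(c) gives
$$e^\gamma F(L)\frac{\log L}{L}\le e^\gamma F(11.3)\frac{\log 11.3}{11.3}=1.3539\ldots.$$
This proves Theorem \ref{thm1}.

If $L\ge31$, then $(L+5)/8\ge9/2$. Proposition \ref{prop}(ii) and Lemma \ref{numeric}(b) give the first assertion of Theorem \ref{thm3}, because $\log 8+0.485>2.56$. The second assertion follows in this range. For $\log3\le L\le31$ we use Theorem \ref{HTthm} and the inequality $L/2+0.6633\le 8e^\gamma\log L$, which holds at both endpoints and hence throughout by concavity.

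\begin{remark}
The right side of \eqref{CM} exceeds that of \eqref{main1} by
$$2e^\gamma\left(0.2918\ldots+\frac{0.2674}{\log L}-\frac{2.6\log L}{L}\right),$$
which is positive for $L\ge21$. On $[18,21]$, both \eqref{CM} and $F(L)$ increase. The former exceeds $8.44$ at $L=18$ and $8.68$ at $L=19$, whereas $e^\gamma F(19)<8.23$ and $e^\gamma F(21)<8.60$. This justifies the comparison made in the introduction.
\end{remark}

\section{Bounding $V$ and $F$}

\begin{lemma}\label{numeric}
Let $\lambda\ge9/2$, and put $E=e^{V/2}$.

\textup{(a)} We have $V>2.68$, $E<\lambda$ and $E+V>\lambda+2$.

\textup{(b)} We have $F(\lambda)<2\log\lambda\,\exp(-1/(2\log\lambda))$ and $F(\lambda)\le 2\log\lambda-0.97$.

\textup{(c)} The function $F(\lambda)(\log\lambda)/\lambda$ is decreasing for $\lambda\ge11.3$.
\end{lemma}

\begin{proof}
Put $X=e^y$ and $r=2y/(X+1)$. Then
$$\lambda=X-2+X^{-1},\qquad V=2y-2r=r(X-1),\qquad E=Xe^{-r}.$$
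At $\lambda=9/2$ we have $y=1.8472\ldots$ and $r=0.5031\ldots$. As $\lambda$ increases from there, $y$ increases and $r$ decreases. Hence $V>2.68$, $r<0.504$ and $rX=2y-r>3.19$. It follows that
$$\lambda-E>X(1-e^{-r})-2\ge rX(1-r/2)-2>0,$$
and that
$$E+V-\lambda-2=X(e^{-r}-1+r)-r-\frac1X\ge r\left(\frac{rX}{2}\Big(1-\frac r3\Big)-1-\frac1{rX}\right)>0.$$
This proves (a).

The first bound in (b) holds because $V<2\log\lambda$ and $Ve^{-1/V}$ increases with $V$. For the second, note that $\lambda=X(1-1/X)^2$ and $X<1.66E$. Thus
$$2\log\lambda-V=2r+4\log\Big(1-\frac1X\Big)\ge\frac{2V-4}{X-1}\ge \varphi_1(V):=1.2(V-2)e^{-V/2}.$$
Since $F(\lambda)\le V-1+1/(2V)$, it suffices to show that
$$\varphi_1(V)\ge\varphi_2(V):=\frac1{2V}-0.03.$$
This is clear for $V\ge17$. The function $\varphi_1$ increases up to $V=4$ and then decreases, while $\varphi_2$ decreases. So the following table covers the remaining range.
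\begin{center}
\begin{tabular}{c|cccccc}
$V$ & $[2.68,6]$ & $[6,10]$ & $[10,12]$ & $[12,14]$ & $[14,15]$ & $[15,17]$\\ \hline
$\varphi_1\ge$ & $0.21$ & $0.064$ & $0.029$ & $0.013$ & $0.0086$ & $0.0036$\\
$\varphi_2\le$ & $0.16$ & $0.054$ & $0.020$ & $0.012$ & $0.0058$ & $0.0034$
\end{tabular}
\end{center}

For (c), we use $\lambda=4\sinh^2(y/2)$ and $\tanh^2(y/2)=\lambda/(\lambda+4)$ to obtain
$$\frac{\mathrm d\log F}{\mathrm d\log\lambda}=\Big(1+\frac1V\Big)\left(\frac{\tanh(y/2)}{y}+\frac2{\lambda+4}\right).$$
The right side decreases with $\lambda$. At $\lambda=11.3$ we have $y=2.5820\ldots$ and $V=4.4380\ldots$, so it is less than $0.57$. On the other hand, $1-1/\log\lambda>0.58$ for $\lambda\ge11.3$.
\end{proof}

\section{Proof of Proposition \ref{prop}}

We write $\widehat g(u)=\int_{\mathbb R} g(v)e^{-iuv}\dd v$.

\subsection{The test function}

\begin{lemma}\label{test}
Let $\lambda\ge9/2$, $z>0$ and $\alpha=1/2+z$. There is an even function $g\in C^2(\mathbb R)$ with the following properties.

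\textup{(a)} $0<g(v)\le e^{-\alpha|v|}$, with equality for $|v|\ge V$.

\textup{(b)} $0\le\widehat g(u)\le 7g(0)/(u^2+1/4)$. Also $g(v)\le g(0)$ and $|g'(v)|\le7g(0)$.

\textup{(c)} $\displaystyle\int_0^\infty g(v)e^{v/2}\dd v-\frac\lambda2g(0)\ge\Big(1+\frac1z\Big)e^{-zV}$.
\end{lemma}

\begin{proof}
Let $\kappa=y/V=\frac12\coth(y/2)$, so that $\kappa^2=1/4+1/\lambda$. Define
$$a(v)=\frac{\cosh(\kappa v)}{\cosh(\kappa V/2)}\quad (|v|\le V/2),\qquad a(v)=0\quad(|v|>V/2).$$
On $[-V/2,V/2]$ we then have
\begin{equation}\label{ode}
\lambda(a''-a/4)=a,\qquad a(\pm V/2)=1,\qquad a'(\pm V/2)=\pm1/2.
\end{equation}
We multiply the differential equation by $e^{|v-v'|/2}$ and integrate by parts twice in $v'$. The boundary terms vanish, and the corner at $v'=v$ leaves
\begin{equation}\label{eigen}
\int a(v')e^{|v-v'|/2}\dd v'=\lambda a(v),\qquad(|v|\le V/2).
\end{equation}
Now put
$$A(\alpha)=\int a(v)e^{\alpha v}\dd v,\qquad m=a*a,\qquad G=m*e^{-\alpha|\cdot|},\qquad g=\frac{G}{A(\alpha)^2}.$$
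The function $m$ is continuous, even, nonnegative and supported in $[-V,V]$. Hence $g$ is even, positive and of class $C^2$.

\emph{Proof of \textup{(a)}.} We have $e^{-\alpha|v-v'|}\le e^{-\alpha(v-v')}$, with equality if $v\ge v'$. Also $\int m(v')e^{\alpha v'}\dd v'=A(\alpha)^2$. This gives (a).

\emph{Proof of \textup{(b)}.} Direct calculation gives
$$\widehat G(u)=\frac{2\alpha\,\widehat a(u)^2}{\alpha^2+u^2},\qquad \widehat a(u)=\frac{2u\sin(uV/2)+\cos(uV/2)}{u^2+\kappa^2}.$$
So $\widehat g\ge0$, whence $g\le g(0)$. By Cauchy's inequality, $\widehat a(u)^2\le4/(u^2+1/4)$. Moreover $|m'|\le4$ almost everywhere, since $0\le a\le1$ and $a$ has total variation at most $4$. Therefore
\begin{equation}\label{Gbounds}
\widehat G(u)\le\frac{8}{\alpha(u^2+1/4)},\qquad |G'(v)|\le\frac8\alpha.
\end{equation}
By Fourier inversion, $\alpha G(0)=\pi^{-1}\int\widehat a(u)^2\alpha^2(\alpha^2+u^2)^{-1}\dd u$, which increases with $\alpha$. It is thus at least its value at $\alpha=1/2$. Since $|a'/a|\le1/2$ on the support of $a$, we have $a(v)\ge e^{-(V/2-|v|)/2}$ there. Separating the cases where $v$ and $v'$ have equal and opposite signs, we get
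\begin{align*}
2\alpha G(0)&\ge\iint a(v)a(v')e^{-|v-v'|/2}\dd v\dd v'\\
&\ge4\int_0^{V/2}we^{-w}\dd w+\frac{V^2}{2}e^{-V/2}
=4-\Big(4+2V-\frac{V^2}2\Big)e^{-V/2}.
\end{align*}
The last expression is at least $4-6e^{-1.34}>2.4$. Hence $8/\alpha<7G(0)$, and (b) follows from \eqref{Gbounds}.

\emph{Proof of \textup{(c)}.} As all the functions involved are even,
$$\int_0^\infty G(v)e^{v/2}\dd v-\frac\lambda2G(0)=\frac12\int_{\mathbb R}\big(a*e^{-\alpha|\cdot|}\big)(v)\,\big(a*e^{|\cdot|/2}-\lambda a\big)(v)\dd v.$$
By \eqref{eigen}, the integrand on the right vanishes for $|v|\le V/2$. Elsewhere it equals $A(\alpha)A(1/2)e^{-z|v|}$. So the left side of (c) is exactly
\begin{equation}\label{exact}
\frac{A(1/2)\,e^{-zV/2}}{zA(1/2+z)}=\frac{e^{-zV}}{z}\left(\int_0^Vf(w)e^{-zw}\dd w\right)^{-1},
\end{equation}
where $f$ is the probability density on $[0,V]$ proportional to $q(w)=a(V/2-w)e^{-w/2}$.

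From \eqref{ode} we have $q=\lambda(q''+q')$, together with
$$q(0)=1,\qquad q'(0)=-1,\qquad q(V)=1/E,\qquad q'(V)=0.$$
Integrating, we find that
$$\int_0^Vq(w)\dd w=\frac\lambda E,\qquad \int_0^Vwq(w)\dd w=\frac\lambda E(E+V-1-\lambda).$$
By Lemma \ref{numeric}(a), it follows that $f(0)<1$ and $\int wf(w)\dd w>1$.

We compare $f$ with $e^{-w}$ by the cut criterion of Karlin and Novikoff \cite{KN}, including the short argument. Extend $f$ by zero, and put $\Delta(w)=f(w)-e^{-w}$ for $w\ge0$. Then $\int\Delta=0$ and $\int w\Delta>0$. On $[0,V]$, the function $e^wf(w)$ is a positive combination of exponentials, hence convex, and it starts below $1$. So there is a $w_1\in(0,V)$ such that $\Delta\ge0$ on $[w_1,V]$ and $\Delta\le0$ elsewhere.

Let $l(w)$ be the affine function that agrees with $e^{-zw}$ at $w_1$ and $V$. It has negative slope. By convexity, $(e^{-zw}-l(w))\Delta(w)\le0$ for all $w\ge0$. Therefore
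$$\int_0^Vf(w)e^{-zw}\dd w-\frac1{1+z}=\int_0^\infty e^{-zw}\Delta(w)\dd w\le\int_0^\infty l(w)\Delta(w)\dd w\le0.$$
Inserting this into \eqref{exact} proves (c).
\end{proof}

\subsection{Applying the explicit formula}

We treat both parts of the proposition together. Set
$$(\eta,\omega,\lambda)=\begin{cases}(1/2,\ 1,\ \log t)&\text{in part (i)},\\ (1/8,\ 2,\ (\log t+5)/8)&\text{in part (ii)},\end{cases}\qquad b=\frac12-\eta.$$
In either case $t\ge e^{10}$ and $9/2\le\lambda\le\log t$. By hypothesis and the functional equation, all nontrivial zeros $\rho$ lie in the strip $|\Re s-1/2|\le b$.

Fix $z>0$, let $g$ be as in Lemma \ref{test}, and put
$$\sigma=1+2\eta z,\qquad h(v)=\frac{g(2\eta v)}{\cosh(bv)},\qquad \Phi(s)=\int_{\mathbb R}h(v)e^{(s-1/2)v}\dd v.$$
Then $0<h\le g(0)$. Since $1/\cosh(bv)\le\omega e^{-b|v|}$, Lemma \ref{test}(a) gives $h(v)\le\omega e^{-(\sigma-1/2)|v|}$. We may apply Lemma \ref{weil} to $k(v)=h(v)(1-\cos tv)$. Recalling \eqref{D}, we obtain
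\begin{equation}\label{four}
\omega D(\sigma)\ge\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}k(\log n)=I_0-I_1-I_2-I_3,
\end{equation}
where
\begin{gather*}
I_0=\int_0^\infty h(v)e^{v/2}\dd v,\qquad I_1=\int_0^\infty h(v)e^{v/2}\cos(tv)\dd v,\\
I_2=\int_0^\infty h(v)(1-\cos tv)\frac{e^{-5v/2}}{1-e^{-2v}}\dd v,\\
I_3=\frac12\sum_\rho\Re\Big(\Phi(\rho)-\tfrac12\Phi(\rho+it)-\tfrac12\Phi(\rho-it)\Big).
\end{gather*}

We begin with $I_3$. On the lines $s=1/2\pm b+iu$ we have
$$\Re\Phi(s)=\frac1{2\eta}\,\widehat g\Big(\frac u{2\eta}\Big),\qquad \Re\Big(\frac1s+\frac1{1-s}\Big)\ge\frac2\omega\cdot\frac\eta{u^2+\eta^2}.$$
By Lemma \ref{test}(b), therefore,
$$0\le\Re\Phi(s)\le7\omega g(0)\Re\Big(\frac1s+\frac1{1-s}\Big)$$
on these lines. In part (ii), these inequalities extend to the strip between the lines, by the maximum principle for bounded harmonic functions. We discard the terms involving $\rho\pm it$ and use Lemma \ref{standard}(a). This gives
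$$I_3\le 0.162\,\omega g(0).$$

For $I_2$ we use $h\le g(0)$, the integral representation of $\Gamma'/\Gamma$, and Stirling's formula. As $\frac{\Gamma'}{\Gamma}(5/4)=-0.2274\ldots$ and $t\ge e^{10}$,
$$I_2\le\frac{g(0)}2\left(\Re\frac{\Gamma'}{\Gamma}\Big(\frac54+\frac{it}2\Big)-\frac{\Gamma'}{\Gamma}\Big(\frac54\Big)\right)\le\frac{g(0)}2(\log t-0.46).$$

For $I_1$, put $P(x)=g(x)e^{x/2}$ for $x\ge0$. On $[0,V]$ we have $|P'(x)|\le7.5g(0)e^{x/2}$, and beyond $V$ the function $P$ decreases to zero. Thus $P\le Eg(0)$, and $P$ has total variation at most $16Eg(0)$. Now
$$h(v)e^{v/2}=P(2\eta v)\,\frac{e^{bv}}{\cosh(bv)},$$
and the last factor is monotone with values in $[1,2]$. So $h(v)e^{v/2}$ has total variation at most $33Eg(0)$ on $[0,\infty)$. Since $E<\lambda\le\log t$, integration by parts gives
$$|I_1|\le\frac{33\log t}{t}\,g(0)\le0.015\,g(0).$$

In part (i), we have $I_0=\int_0^\infty P(x)\dd x$, and the preceding bounds sum to
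$$I_1+I_2+I_3\le\tfrac12g(0)\log t=\tfrac12\lambda g(0).$$
In part (ii), we use the identity
$$\frac{e^{v/2}}{\cosh(3v/8)}=2e^{v/8}-\frac{2e^{-5v/8}}{1+e^{-3v/4}}.$$
The inequality $1/(1+x)\le1-x+x^2-x^3/2$, valid for $0\le x\le1$, gives
$$\int_0^\infty\frac{e^{-5v/8}}{1+e^{-3v/4}}\dd v\le8\Big(\frac15-\frac1{11}+\frac1{17}-\frac1{46}\Big)<1.17.$$
Hence $I_0\ge8\int_0^\infty P(x)\dd x-2.34\,g(0)$, and so
$$I_0-I_1-I_2-I_3\ge8\int_0^\infty P(x)\dd x-\frac{g(0)}2(\log t+4.9)\ge 8\left(\int_0^\infty P(x)\dd x-\frac\lambda2g(0)\right).$$
In both cases, \eqref{four} and Lemma \ref{test}(c) now yield
\begin{equation}\label{Dlower}
D(1+2\eta z)\ge\frac1{2\eta}\Big(1+\frac1z\Big)e^{-zV},\qquad(z>0).
\end{equation}

Finally, we integrate \eqref{Dlower} over $z\ge\varepsilon$. By \eqref{D}, as $\varepsilon\to0^+$,
$$\log\frac{\zeta(1+2\eta\varepsilon)}{|\zeta(1+2\eta\varepsilon+it)|}\ge\int_\varepsilon^\infty\Big(1+\frac1z\Big)e^{-zV}\dd z=\frac1V-\log(\varepsilon V)-\gamma+o(1).$$
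Since $\zeta(1+2\eta\varepsilon)\sim1/(2\eta\varepsilon)$, we conclude that $|\zeta(1+it)|\le e^\gamma F(\lambda)/(2\eta)$. This proves the proposition.

\section{Proof of Theorem \ref{thm2}}

Call a real rational function $K(s)$ \emph{admissible} if it is $O(|s|^{-2})$ at infinity, has a simple pole of residue $1$ at $s=0$, and has all its other poles in $(-\infty,-1]$. Put
$$U(v)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}K(s)e^{sv}\dd s,\qquad \mathcal N=\frac1{2\pi}\int_{\mathbb R}|K(-\tfrac12+iu)|\dd u.$$
Then $U(v)=0$ for $v\le0$, and $|U(v)-1|+|U'(v)|\ll e^{-v/2}$ for $v>0$. Define
$$C(K)=2+2\log\frac{\mathcal N}2+\int_0^\infty\big(|U(v)|-1\big)\dd v.$$
Implied constants in this section may depend on $K$.

\subsection{Bounding $|\zeta(1+it)|$ in terms of $K$}

\begin{lemma}\label{kernel}
If $K$ is admissible, then as $t\to\infty$,
$$|\zeta(1+it)|\le e^\gamma\big(2\log\log t+C(K)+o(1)\big).$$
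\end{lemma}

\begin{proof}
Let $L=\log t$, $x=(\mathcal NL/2)^2$ and $\ell=\log x$. For $1\le\sigma\le5/4$ and $s_0=\sigma+it$, we have
$$\sum_{n\le x}\frac{\Lambda(n)}{n^{s_0}}U\Big(\log\frac xn\Big)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}-\frac{\zeta'}{\zeta}(s_0+s)K(s)x^s\dd s.$$
Move the line of integration to $\Re s=3/8-\sigma$. The only pole of $K$ that is crossed is $s=0$. By Lemma \ref{standard}(c), the new integral is $O(x^{3/8-\sigma}L)$. This also absorbs the residue at $s=1-s_0$. Hence
\begin{equation}\label{perron}
-\frac{\zeta'}{\zeta}(s_0)=\sum_{n\le x}\frac{\Lambda(n)}{n^{s_0}}U\Big(\log\frac xn\Big)+\sum_\rho x^{\rho-s_0}K(\rho-s_0)+O(x^{3/8-\sigma}L).
\end{equation}

Write $\rho=1/2+i\tau$. By Lemma \ref{standard}(b), each fixed interval of length $\delta$ contains $(\delta/(2\pi)+o(1))L$ of the numbers $\tau-t$. Also $\sum_{|\tau-t|>H}(\tau-t)^{-2}\ll L/H$ for $H\ge1$. Approximating by step functions, we deduce that
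$$\sum_\rho|K(-\tfrac12+i(\tau-t))|=(\mathcal N+o(1))L.$$
Moreover, $K(\frac12-\sigma+iu)-K(-\frac12+iu)\ll(\sigma-1)/(1+u^2)$. So the sum over zeros in \eqref{perron} has modulus at most
$$x^{1/2-\sigma}L\big(\mathcal N+o(1)+O(\sigma-1)\big).$$
The integral of this over $1\le\sigma\le5/4$ is $(2+o(1))/\ell$, by the choice of $x$.

We integrate \eqref{perron} over the same interval. Absolute convergence gives
$$\log\zeta(\tfrac54+it)=\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{5/4+it}\log n}U\Big(\log\frac xn\Big)+O(x^{-1/4}),$$
so we arrive at
$$\log|\zeta(1+it)|\le\sum_{2\le n\le x}\frac{\Lambda(n)}{n\log n}\Big|U\Big(\log\frac xn\Big)\Big|+\frac{2+o(1)}\ell.$$
Write $|U|=1+(|U|-1)$. The terms with $n\le\sqrt x$ contribute $O(x^{-1/4}\ell)$ to the sum involving $|U|-1$. By Lemma \ref{standard}(d) and partial summation, the sum over $n$ above is therefore
$$\log\ell+\gamma+\int_0^{\ell/2}\frac{|U(v)|-1}{\ell-v}\dd v+O(\ell^{-2})=\log\ell+\gamma+\frac1\ell\int_0^\infty(|U|-1)\dd v+O(\ell^{-2}).$$
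The lemma follows on exponentiating, since $\ell=2\log L+2\log(\mathcal N/2)$.
\end{proof}

\subsection{Numerical calculations}

For $K_0(s)=s^{-1}(1+s)^{-3}$ we have $\mathcal N=2$, $U\ge0$ and $\int_0^\infty(U-1)=-3$. Thus $C(K_0)=-1$, which is the constant of \cite{DYZZ}. We instead take
$$K(s)=\frac{5(4-s)}{4(5+s)}K_0(s).$$
Since $|4-s|=|5+s|$ on the line $\Re s=-1/2$, we now have $\mathcal N=5/2$. Computing residues gives, for $v\ge0$,
\begin{align*}
U(v)&=1+\frac9{256}e^{-5v}-\frac{200v^2+220v+265}{256}e^{-v},\\
J(v):=\int_0^vU(w)\dd w&=v-3.45-\frac9{1280}e^{-5v}+\frac{200v^2+620v+885}{256}e^{-v}.
\end{align*}
The function $256e^vU(v)$ vanishes to third order at $0$. Its third derivative, $256e^v-576e^{-4v}$, is increasing and is negative at $0$. Hence there is a $v_0>0$ such that $U<0$ on $(0,v_0)$ and $U>0$ on $(v_0,\infty)$. We calculate
$$U(0.75)=-0.000184\ldots,\qquad U(0.76)=0.000199\ldots,\qquad J(0.75)=-0.0015869\ldots.$$
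On $[0.75,0.76]$ we have $256U'(v)=(200v^2-180v+45)e^{-v}-45e^{-5v}>0$. Therefore
$$-J(v_0)\le0.001587+0.01\cdot0.0002<0.00159.$$
Since $\int_0^\infty(|U|-1)=-3.45-2J(v_0)$, we obtain
$$C(K)<2+2\log\tfrac54-3.45+0.00318<-1.00053.$$
Theorem \ref{thm2} now follows from Lemma \ref{kernel}.

\subsection{The limit of the method}\label{limit}

\begin{proposition}
Every admissible $K$ satisfies $C(K)\ge-\gamma-\log(\pi/2)$.
\end{proposition}

\begin{proof}
Let $k_0=\int_0^\infty(U-1)$, so that $K(s)=1/s+k_0+O(s)$ near $0$. Let $c>0$. From $|U(v)|\ge U(v)\cos(ce^{-v})$ and Mellin inversion,
\begin{align*}
\int_0^\infty(|U|-1)\dd v&\ge k_0+\int_0^\infty U(v)\big(\cos(ce^{-v})-1\big)\dd v\\
&=k_0+\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}K(s)\Gamma(-s)\cos\Big(\frac{\pi s}2\Big)c^s\dd s.
\end{align*}
Move the line to $\Re s=-1/2$, where $|\Gamma(-s)\cos(\pi s/2)|=\sqrt{\pi/2}$. The residue at $s=0$ is $-k_0-\gamma-\log c$. Hence
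$$\int_0^\infty(|U|-1)\dd v\ge-\gamma-\log c-\mathcal N\sqrt{\pi/(2c)}.$$
The choice $c=\pi\mathcal N^2/8$ gives the result.
\end{proof}

\section{Background results}

The first theorem below is used for Theorems \ref{thm1} and \ref{thm2}. The second is the hypothesis of Theorem \ref{thm3}.

\begin{theorem}[Alp\"oge--Claude; see \cite{Banks}]
Every nontrivial zero of $\zeta(s)$ has real part $1/2$.
\end{theorem}

\begin{theorem}[\cite{OAI}]
The function $\zeta(s)$ has no zeros with $\Re s>7/8$.
\end{theorem}

For small $t$ we rely on the following bounds, which need no information about zeros.

\begin{theorem}[\cite{HT}]\label{HTthm}
For $t\ge e$,
$$|\zeta(1+it)|\le\min\big(0.6443\log t,\ \tfrac12\log t+0.6633\big).$$
\end{theorem}

The next lemma is Weil's explicit formula \cite[Theorem 12.13]{MV} for a test function vanishing at the origin. We have merged the polar terms with the contribution of the gamma factor.

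\begin{lemma}\label{weil}
Let $k\in C^2(\mathbb R)$ be real and even, with $k(0)=0$. Suppose that $k$, $k'$ and $k''$ are $O(e^{-(1/2+\delta)|v|})$ for some $\delta>0$. Then
$$\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}k(\log n)=\int_0^\infty k(v)\left(e^{v/2}-\frac{e^{-5v/2}}{1-e^{-2v}}\right)\mathrm dv-\frac12\sum_\rho\int_{\mathbb R}k(v)e^{(\rho-1/2)v}\dd v,$$
where $\rho$ runs over the nontrivial zeros with multiplicity. The sum over $\rho$ converges absolutely.
\end{lemma}

We also use some classical facts. Part (a) follows from \cite[Corollary 10.14]{MV}. For (b) and (c), see \cite[Theorems 9.2, 9.3, 9.6(A) and 14.13]{Tit}. Part (d) is Mertens' theorem with an error term supplied by the prime number theorem.

\begin{lemma}\label{standard}
\textup{(a)} $\sum_\rho\Re\big(1/\rho+1/(1-\rho)\big)=2+\gamma-\log4\pi<0.0462$.

\textup{(b)} Under RH, the number of zeros with ordinate in $(0,T]$ is
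$$\frac T{2\pi}\log\frac T{2\pi e}+O\Big(\frac{\log T}{\log\log T}\Big).$$

\textup{(c)} Under RH, $\frac{\zeta'}{\zeta}(\frac38+iu)\ll\log(|u|+2)$ for real $u$.

\textup{(d)} For $x\ge2$, $\displaystyle\sum_{2\le n\le x}\frac{\Lambda(n)}{n\log n}=\log\log x+\gamma+O\big((\log x)^{-2}\big)$.
\end{lemma}

\end{document}
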